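\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{font=\normalfont,label=(\alph*)}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\HHo}{\HH^{(0)}}
\newcommand{\IG}{\mathcal{I}^{\GG}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\riso}{\rho^{\mathrm{iso}}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\supp}{supp}

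\title[A uniqueness theorem for locally compact groupoids]{A uniqueness theorem for twisted C*-algebras of locally compact groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Armstrong's uniqueness theorem beyond \'etale groupoids. Let $\EE$ be a twist over a locally compact Hausdorff groupoid $\GG$ with a Haar system. We define a canonical group bundle $\IG\subseteq\GG$, which is the interior of the isotropy when $\GG$ is \'etale. We prove that if $\GG$ has no small subgroups, then injectivity of a homomorphism of $C_r^*(\GG;\EE)$ can be tested on multipliers coming from $\IG$. This covers all Hausdorff \'etale groupoids, all Hausdorff Lie groupoids, and all actions of Lie groups, with no countability assumption. The statement is false in general. We determine exactly which second-countable groupoids have the property that all of their actions satisfy it; among groups, these are the Lie groups. Finally, for every second-countable $\GG$, we characterise the faithful representations of $C_r^*(\GG;\EE)$ in terms of their restrictions to the isotropy groups.
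\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The aim of this article is to decide when injectivity of a homomorphism of a reduced twisted groupoid C*-algebra can be tested on the isotropy, without assuming that the groupoid is \'etale. These algebras go back to Renault \cite{Ren80} and Kumjian \cite{Kum}. For a twist $\EE$ over a second-countable Hausdorff \'etale groupoid $\GG$, Armstrong \cite[Theorem~6.3]{Arm} proved that a homomorphism of $C_r^*(\GG;\EE)$ is injective as soon as it is injective on the subalgebra associated to the interior of the isotropy. The untwisted case is due to Brown, Nagy, Reznikoff, Sims, and Williams \cite{BNRSW}. An example of Exel \cite{Exel} shows that the Hausdorff hypothesis cannot be dropped.

There have since been several refinements. Eagle, Goerke, and Laca \cite{EGL}, Christensen and Neshveyev \cite[Section~4]{CN}, and Starling \cite[Proposition~2.2]{Sta} allow other open subgroupoids and weaken the countability assumptions. Kennedy, Kim, Li, Raum, and Ursu \cite{KKLRU} determine, for a large class of untwisted groupoids, when the unit space alone suffices. All of this work concerns \'etale groupoids.

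For other groupoids the isotropy often has empty interior and no Haar system, so even the statement has to be found. The closest earlier work that we know is Renault's \cite{Ren91}, which builds on that of Sauvageot \cite{Sau} and Gootman and Rosenberg \cite{GR}. For second-countable groupoids, Renault restricts a representation to the isotropy groups and shows that the representation induced from this restriction is weakly contained in the original one. He deduces uniqueness and simplicity results when the isotropy is ``discretely trivial'' at enough units.

We work with a twist $\EE$ over any locally compact Hausdorff groupoid $\GG$ with a Haar system. Our replacement for the interior of the isotropy is the largest relatively open subset $\IG$ of the isotropy on which the projection to $\GG^{(0)}$ is an open map. It has a Haar system (after passing to a dense open subbundle, if $\GG$ is neither second-countable nor \'etale), and its reduced twisted C*-algebra embeds in the multiplier algebra of $C_r^*(\GG;\EE)$. We prove three results.
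\begin{enumerate}[label=(\arabic*)]
\item This subalgebra detects injectivity if and only if the unit space of $\IG$ is dense in $\GG^{(0)}$, and this is automatic if $\GG$ has no small subgroups (Theorem~\ref{thm:main}). Armstrong's theorem therefore holds for Lie groupoids, for continuous actions of Lie groups, and for \'etale groupoids that are not second-countable.
\item In the presence of small subgroups, even the whole commutant of $C_0(\GG^{(0)})$ may fail to detect injectivity. Theorem~\ref{thm:sharp} characterises the second-countable groupoids whose actions all satisfy the uniqueness theorem. A second-countable locally compact group has this property if and only if it is a Lie group.
\item For second-countable $\GG$ there is a version with no hypothesis on the isotropy. A representation of $C_r^*(\GG;\EE)$ is faithful if and only if its restriction to the isotropy dominates the regular representation of each generic isotropy group (Theorem~\ref{thm:general}).
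\end{enumerate}

The ``if'' part of (3) is close to Renault's theorem. Our averaging procedure is a topological form of the argument in \cite{GR,Ren91}, normalised like the approximate identities of \cite{MRW}. Lemma~\ref{lem:gleason} is a version for group bundles of Gleason's lemma, and its proof follows the convolution method as presented in \cite{BGT,Tao}. The localised norms in Section~\ref{sec:general} have \'etale precursors in \cite{CN}.

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation and contains a convergence lemma for invariant measures. In Section~\ref{sec:persistent} we define $\IG$ and show that it is large when there are no small subgroups. In Section~\ref{sec:avg} we construct the averaging kernels. We prove (1) and (2) in Section~\ref{sec:main}, and (3) in Section~\ref{sec:general}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\GG$ is a locally compact Hausdorff groupoid with unit space $X$ and a left Haar system $(\lambda^x)_{x\in X}$; see \cite{Ren80,Wil}. In particular, $r$ and $s$ are open. We write $\GG^x=r^{-1}(x)$, $\GG_x=s^{-1}(x)$, and $\GG(x)=\GG^x\cap\GG_x$, and $\lambda_x$ is the image of $\lambda^x$ under inversion. The isotropy $\Iso(\GG)=\bigcup_x\GG(x)$ is closed, and we write $p\colon\Iso(\GG)\to X$ for its projection. Second-countability is assumed only where stated.

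\subsection{Twisted groupoid C*-algebras}

A \emph{twist} over $\GG$ is a central extension $X\times\T\to\EE\to\GG$ that is a principal $\T$-bundle. We regard $\Sigma_c(\GG;\EE)$ as the space of compactly supported continuous sections of the associated line bundle, whose restriction to $X$ is $X\times\C$. The operations are
\[
(f*\xi)(\gamma)=\int f(\eta)\,\xi(\eta^{-1}\gamma)\dd\lambda^{r(\gamma)}(\eta)\quad\text{and}\quad f^*(\gamma)=f(\gamma^{-1})^*.
\]
The regular representation $\pi_x$ is given by left convolution on the space $L^2(\GG_x)$ of $\lambda_x$-square-integrable sections, in which $\langle\xi,\zeta\rangle=(\zeta^**\xi)(x)$. The algebra $C_r^*(\GG;\EE)$ is the completion in the norm
\[
\|f\|_r=\sup_x\|\pi_x(f)\|\le\|f\|_I\coloneqq\sup_x\max\{\lambda^x(|f|),\lambda_x(|f|)\}.
\]
We also write $\EE$ for the restriction of the twist to a subgroupoid. We treat groups as groupoids, so no modular function appears in the involution. For a function $h$ on $X$ we put $hf=(h\circ r)f$ and $fh=(h\circ s)f$. In this way $C_0(X)$ acts by multipliers.

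Representations are nondegenerate. A homomorphism $\Psi$ of a C*-algebra $A$ extends to $\overline\Psi\colon M(A)\to M(\Psi(A))$, and $\overline\Psi$ is injective if $\Psi$ is. We say that a C*-subalgebra $M\subseteq M(A)$ \emph{detects ideals} if $\Psi$ is injective whenever $\overline\Psi|_M$ is. It suffices to check this for representations.

\begin{lemma}\label{lem:positive}
Let $\EE$ be a twist over $\GG$.
\begin{enumerate}
\item Let $\rho$ be a representation of $C_r^*(\GG;\EE)$. Suppose that each $F\in\Sigma_c(\GG;\EE)$ with $\rho(F)\ge0$ is nonnegative on a dense subset of $X$. Then $\rho$ is faithful.
\item If $S$ is a closed subgroup of $\GG(x)$ and $a\in\Sigma_c(S;\EE)$ is positive in $C_r^*(S;\EE)$, then $a(x)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), fix $f,\xi\in\Sigma_c(\GG;\EE)$ and put $F=\|\rho(f)\|^2\,\xi^**\xi-(f*\xi)^**(f*\xi)$. Then $\rho(F)\ge0$, so $F\ge0$ on $X$ by continuity. This says that $\|\pi_x(f)\xi\|\le\|\rho(f)\|\,\|\xi\|$ in each $L^2(\GG_x)$, and hence $\|f\|_r\le\|\rho(f)\|$. For (b), note that $0\le(b^**a*b)(x)\to a(x)$ as $b$ runs through normalised bump sections concentrating at $x$.
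\end{proof}

\subsection{Invariant measures}

We will use two elementary facts. First, if $K\subseteq\GG$ is compact and $c\ge0$ is a continuous function equal to $1$ on $s(K)$, then there are relatively compact open sets $O_1,\dots,O_N$ such that
\begin{equation}\label{eq:cover}
K\subseteq O_1\cup\dots\cup O_N\quad\text{and}\quad c>\tfrac12\text{ on each }O_l^{-1}O_l.
\end{equation}
In particular, $\beta(K)\le2N\beta(c)$ for every left Haar measure $\beta$ on an isotropy group.

Second, say that functions $u_i$, defined on subsets $A_i$ of $\GG$, \emph{converge continuously} to $u$ if $u_i(\eta_i)\to u(\eta)$ whenever $A_i\ni\eta_i\to\eta$ along a subnet. Suppose that $\nu_i\to\nu$ vaguely on an open set $\Omega$, and that continuous functions $u_i$ on $\supp\nu_i$ vanish off a fixed compact subset of $\Omega$ and converge continuously to $u\in C_c(\Omega)$. Then $\sup_{\supp\nu_i}|u_i-u|\to0$ by compactness, and so
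\begin{equation}\label{eq:vague}
\nu_i(u_i)\to\nu(u).
\end{equation}
By Tietze's theorem, $u$ need only be given on a closed set containing all of the limits $\eta$.

\begin{definition}
Let $\Omega\subseteq\GG$ be open. A net $y_i\to x$ in $X$ is \emph{$\Omega$-admissible} if $S=\Omega\cap\GG(x)$ is a subgroup and each neighbourhood of each element of $S$ meets $\GG(y_i)$ for all large $i$. Subsets $A_i$ of $X$ \emph{shrink to $x$} if each neighbourhood of $x$ eventually contains $A_i$.
\end{definition}

For example, constant nets are $\GG$-admissible.

\begin{lemma}\label{lem:measures}
Let $y_i\to x$ be $\Omega$-admissible, and let $c\in C_c(\Omega)$ satisfy $c\ge0$ and $c(x)>0$. Let $\beta$ be the left Haar measure on $S=\Omega\cap\GG(x)$ with $\beta(c)=1$. Suppose that $\nu_i$ is a Radon measure on $\GG^{y_i}$ that is invariant under left translation by $\GG(y_i)$, that $\nu_i(c)=1$, and that the sets $s(\supp\nu_i)$ shrink to $x$. Then
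\begin{enumerate}
\item $\nu_i\to\beta$ vaguely on $\Omega$; and
\item for compact $K\subseteq\Omega$, we have $\int c(\gamma^{-1}\eta)\dd\nu_i(\eta)\to1$ uniformly in $\gamma\in K\cap\supp\nu_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $g\in S$, choose an open $O\ni g$ with $c\ge c(x)/2$ on $O^{-1}O$. For large $i$ there exists $g_i\in O\cap\GG(y_i)$, and then $\nu_i(O)=\nu_i(g_i^{-1}O)\le2/c(x)$. Each point outside $\GG(x)$ has a neighbourhood that eventually misses $\supp\nu_i$. Hence the $\nu_i$ are eventually bounded on each compact subset of $\Omega$, and every subnet has a further subnet that converges vaguely on $\Omega$. Pass to such a subnet. Its limit $\nu$ is carried by $S$, and $\nu(c)=1$.

We claim that if $\GG^{y_i}\ni\gamma_i\to g\in S$ along a subnet and $u\in C_c(\Omega)$, then
\begin{equation}\label{eq:translate}
\int u(\gamma_i^{-1}\eta)\dd\nu_i(\eta)\to\int u(g^{-1}\eta)\dd\nu(\eta).
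\end{equation}
Any net $\eta_i\in\supp\nu_i$ with $u(\gamma_i^{-1}\eta_i)\ne0$ has a cluster point in the compact set $g(S\cap\supp u)\subseteq S$. So the integrands eventually vanish off a compact neighbourhood of this set in $\Omega$, and \eqref{eq:vague} proves the claim.

By admissibility we can take $\gamma_i\in\GG(y_i)$ for any given $g\in S$, and then the left-hand side of \eqref{eq:translate} is $\nu_i(u)$. Thus $\nu$ is left invariant, so $\nu=\beta$. This proves (a). Every net $\gamma_i\in K\cap\supp\nu_i$ has a cluster point in $S$, so (b) follows from \eqref{eq:translate} with $u=c$.
\end{proof}

Our main examples are the following. Given nonnegative $c\in C_c(\GG)$ and $\phi\in C_c(X)$, put
\[
\Lambda\phi(y)=\int c(\eta)\,\phi(s(\eta))\dd\lambda^y(\eta)\quad\text{and}\quad\nu_{y,\phi}=\frac{(\phi\circ s)\,\lambda^y}{\Lambda\phi(y)}.
\]
The function $\Lambda\phi$ is continuous. If $c(y)\phi(y)>0$, then $\Lambda\phi(y)>0$, and $\nu_{y,\phi}$ is a left $\GG(y)$-invariant measure with $\nu_{y,\phi}(c)=1$. Left invariance of $\lambda$ gives
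\begin{equation}\label{eq:Lambda}
\Lambda\phi(s(\gamma))=\int c(\gamma^{-1}\eta)\,\phi(s(\eta))\dd\lambda^y(\eta)\quad\text{for }\gamma\in\GG^y.
\end{equation}
So for $\nu_i=\nu_{y_i,\phi_i}$, Lemma~\ref{lem:measures}(b) says that
\begin{equation}\label{eq:ratio}
\frac{\Lambda\phi_i(s(\gamma))}{\Lambda\phi_i(y_i)}\to1\quad\text{uniformly in }\gamma\in K\cap\supp\nu_i.
\end{equation}

\section{The persistent isotropy of a locally compact groupoid}\label{sec:persistent}

In this section we introduce the bundle $\IG$ and prove that its unit space is dense when $\GG$ has no small subgroups.

\subsection{Definition and basic properties}

\begin{definition}
An element $g\in\Iso(\GG)$ is \emph{persistent} if $p(O)$ is a neighbourhood of $p(g)$ in $X$ for every neighbourhood $O$ of $g$ in $\Iso(\GG)$. The \emph{persistent isotropy} $\IG$ is the interior, relative to $\Iso(\GG)$, of the set of persistent elements.
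\end{definition}

Equivalently, $g$ is persistent if every net $y_i\to p(g)$ has a subnet along which there are $g_i\in\GG(y_i)$ with $g_i\to g$. So the persistent elements of $\GG(x)$ form a subgroup. For the action of $\mathrm{SO}(3)$ on $\R^3$, the isotropy has empty interior, whereas $\IG$ is the bundle of all the stabilisers over $\R^3\setminus\{0\}$.

\begin{prop}\label{prop:IG}
The persistent isotropy has the following properties.
\begin{enumerate}
\item It is a locally compact subgroupoid of $\GG$, the map $p\colon\IG\to X$ is open, and the unit space of $\IG$ is an open invariant subset of $X$.
\item If $\GG$ is \'etale, then $\IG$ is the interior of $\Iso(\GG)$ in $\GG$.
\item Some dense open subgroupoid of $\IG$ has a Haar system. If $\GG$ is second-countable or \'etale, then $\IG$ itself has one.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), it is clear that $\IG$ is locally compact and closed under inversion, and that $p$ is open on it. We pass to subnets freely. Suppose that $g,h\in\IG$ and that $k_i\to gh$ in $\Iso(\GG)$. Choose $g_i\to g$ with $p(g_i)=p(k_i)$. Then $g_i^{-1}k_i\to h$, so $g_i$ and $g_i^{-1}k_i$ are eventually persistent, and so is $k_i$. Hence $gh\in\IG$.

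Now let $\gamma\in\GG$ and $g\in\GG(s(\gamma))$. Since $r$ is open, any net $y_i\to r(\gamma)$ lifts to $\gamma_i\to\gamma$ with $r(\gamma_i)=y_i$. Conjugating by $\gamma_i$ shows that $\gamma g\gamma^{-1}$ is persistent if $g$ is. If $g\in\IG$ and $\GG(y_i)\ni k_i\to\gamma g\gamma^{-1}$, then $\gamma_i^{-1}k_i\gamma_i\to g$, so $k_i$ is eventually persistent. Thus $\IG$ is invariant under conjugation, and its unit space is invariant.

For (b), let $O$ be an open bisection containing $g\in\Iso(\GG)$. Then $p(O\cap\Iso(\GG))$ is a neighbourhood of $p(g)$ if and only if $O\cap\Iso(\GG)$ is a neighbourhood of $g$ in $\GG$.

For (c), and for later use, given an open subgroupoid $\HH$ of $\IG$ we define
\begin{equation}\label{eq:Omega}
\Omega_\HH=\big(r^{-1}(\HHo)\cap s^{-1}(\HHo)\big)\setminus\big(\Iso(\GG)\setminus\HH\big).
\end{equation}
This set is open and symmetric, $\Omega_\HH\cap\Iso(\GG)=\HH$, and every net converging to a point of $\HHo$ is $\Omega_\HH$-admissible. Take $\HH=\IG$ and a nonnegative $c\in C_c(\Omega_\HH)$. For $y$ in $V_c=\{y\in X:c(y)>0\}$, normalise left Haar measure on $\GG(y)$ so that $c$ has integral $1$, and restrict it to the open subgroup $\HH(y)$. By Lemma~\ref{lem:measures}(a), this gives a Haar system on $\IG\cap p^{-1}(V_c)$. A maximal disjoint family of nonempty sets $V_c$ has dense union in $p(\IG)$, which gives the first statement. If $\GG$ is second-countable, we can instead patch these systems using a partition of unity. If $\GG$ is \'etale, we use counting measures.
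\end{proof}

\begin{lemma}\label{lem:nowhere}
Suppose that the unit space of $\IG$ is dense in $X$, and let $\HH$ be a dense open subgroupoid of $\IG$. Then $p(K)$ is nowhere dense for every compact $K\subseteq\Iso(\GG)\setminus\HH$.
\end{lemma}

\begin{proof}
Suppose not. Since $\HHo$ is open and dense, $p(K)\cap\HHo$ contains a compact set $Y$ with nonempty interior. The set $K\cap p^{-1}(Y)$ is a finite union of compact sets $B$ with $B^{-1}B\subseteq\HH$. For one of them, the interior $V$ of $p(B)$ is nonempty. The set $O=B\HH\cap p^{-1}(V)$ is nonempty and disjoint from $\HH$.

Let $g\in O$ and $y_i\to p(g)$. Along a subnet there are $b_i\in B\cap\GG(y_i)$ converging to some $b\in B$, and we have $b^{-1}g\in\HH$. Along a further subnet there are $h_i\in\GG(y_i)$ with $h_i\to b^{-1}g$, so $b_ih_i\to g$. Thus $g$ is persistent. Moreover, if $\GG(y_i)\ni g_i\to g$, then $b_i^{-1}g_i\in\HH$ eventually, and so $g_i\in O$. Hence $O$ is open in $\Iso(\GG)$. It follows that $O$ is a nonempty open subset of $\IG$ missing $\HH$, which is a contradiction.
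\end{proof}

\subsection{Groupoids with no small subgroups}

We say that $\GG$ has \emph{no small subgroups at $x\in X$} if some neighbourhood of $x$ in $\GG$ contains no nontrivial subgroup of any isotropy group.

\begin{example}\label{ex:nss}
This holds at every unit of an \'etale groupoid, and at every unit of the transformation groupoid of a continuous action of a Lie group. It also holds at every unit of a Lie groupoid. To see this, choose local coordinates $(y,v)$ in which $s(y,v)=y$ and the units are given by $v=0$. The product of $(r(y,w),v)$ and $(y,w)$ is $(y,\mu(y,v,w))$, where $\mu$ is smooth, $\mu(y,v,0)=v$, and $\mu(y,0,w)=w$. Hence $|\mu(y,v,v)|\ge\frac32|v|$ for small $v$, locally uniformly in $y$. So repeated squaring takes each nontrivial isotropy element out of a fixed small neighbourhood.
\end{example}

\begin{thm}\label{thm:nss}
If $\GG$ has no small subgroups at $x_0$, then $x_0$ is in the closure of the unit space of $\IG$.
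\end{thm}

For the rest of this section, fix a compact symmetric neighbourhood $W$ of $x_0$ containing no nontrivial subgroup. Let $Y$ be any compact neighbourhood of $x_0$ in $X$ that lies in the interior of $W$. Put $B=p^{-1}(Y)$, and replace $W$ by $W\cap B$. Neighbourhoods of $Y$ are taken in $B$. A \emph{length} on a group is a symmetric subadditive nonnegative function that vanishes at the identity. The proof of Theorem~\ref{thm:nss} rests on the following estimate, which is uniform over the fibres of $B$.

\begin{lemma}\label{lem:gleason}
There are a compact neighbourhood $U$ of $Y$ and a function $\ell\colon B\to[0,1]$ restricting to a length on each fibre, such that
\begin{enumerate}
\item the sets $\{\ell<\delta\}$, for $\delta>0$, form a base of neighbourhoods of $Y$; and
\item if $a$ and $b$ lie in the same fibre and $a^j,b^j\in U$ for $1\le j\le k$, then
\[
\ell(b^{-1}a)\le\tfrac2k\,\ell(b^{-k}a^k)+\tfrac14\,\ell(a).
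\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a neighbourhood $V\subseteq W$ of $Y$ and $g\in B\setminus Y$, let $e_V(g)=1/m$, where $m\ge1$ is least such that $g^m\notin V$. Put $e_V=0$ on $Y$, and write $e=e_W$. The compact neighbourhoods $\{g:g,\dots,g^n\in W\}$ decrease to $Y$. So the sets $\{e<\delta\}$ form a base of neighbourhoods of $Y$, and for each $V$ there exists $N_V$ such that $g,\dots,g^{N_V}\in W$ implies $g\in V$. Applying this to powers of $g$ gives $e_V\le N_Ve$.

Fix a symmetric open neighbourhood $V$ of $Y$ with $V^3\subseteq W$. Fix a symmetric $\chi\in C_c(V)$ with $0\le\chi\le1$ and $\chi|_Y=1$. Give each $\GG(y)$, $y\in Y$, the left Haar measure for which $\chi$ has integral $1$. By \eqref{eq:cover}, the measure of $W\cap\GG(y)$ is bounded by a constant $C_0$. We now work in one fibre $\GG(y)$; all constants and neighbourhoods will be independent of $y$.

Write $\partial_g\theta(z)=\theta(g^{-1}z)-\theta(z)$. Let $\theta\colon\GG(y)\to[0,1]$ be continuous, equal to $1$ at $y$, and zero off $W$. Then $g\mapsto\|\partial_g\theta\|_\infty$ is a continuous length. It dominates $e$, because $\|\partial_{g^m}\theta\|_\infty=1$ when $g^m\notin W$.

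Given any continuous length $d\ge e$ on $\GG(y)$, define
\[
\psi(z)=\max\Big\{0,\,1-N_V\inf_{v\in V\cap\GG(y)}d(zv^{-1})\Big\},\qquad\theta(z)=\int\psi(t)\chi(t^{-1}z)\dd t,
\]
and $d'(g)=\|\partial_g\theta\|_\infty$. Then $\psi=1$ on $V$, $\psi=0$ off $V^2$, and $\|\partial_g\psi\|_\infty\le N_Vd(g)$. So $\theta$ is as in the previous paragraph, and $d'\ge e$ is a continuous length. We have
\[
\partial_h\partial_g\theta(z)=\int\partial_g\psi(t)\,(\partial_{t^{-1}ht}\chi)(t^{-1}z)\dd t.
\]
For $g\in V$, the function $\partial_g\psi$ vanishes off $W$ and has $L^1$-norm at most $C_0N_Vd(g)$. By compactness, $\sup_{t\in W}\|\partial_{t^{-1}ht}\chi\|_\infty$ is uniformly small for $h$ near $Y$. So for each $\epsilon>0$ there is a neighbourhood $U_\epsilon\subseteq V$ of $Y$, independent of $d$, such that $\|\partial_h\partial_g\theta\|_\infty\le\epsilon d(g)$ for $h\in U_\epsilon$ and $g\in V$. Since $\partial_{g^k}\theta=k\partial_g\theta+\sum_{j=1}^{k-1}\partial_{g^j}\partial_g\theta$, it follows that
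\begin{equation}\label{eq:taylor}
\|\partial_{g^k}\theta-k\,\partial_g\theta\|_\infty\le k\epsilon\,d(g)\quad\text{whenever }g,\dots,g^{k-1}\in U_\epsilon.
\end{equation}
Taking $\epsilon=\frac12$ and $k=1/e_{U_{1/2}}(g)$ gives $d'\le Ce+\frac12d$, where $C=N_{U_{1/2}}$.

Start with $d_0(g)=\|\partial_g\chi\|_\infty$ and put $d_{n+1}=d_n'$. Then $e\le d_n\le2Ce+2^{-n}$. Hence $d=\limsup_nd_n$ is a length with $e\le d\le2Ce$, and is therefore continuous. Construct $\theta$ from this $d$, and put $\ell=d'$. Then $e\le\ell\le2Ce$, which gives (a), and $d\le2C\ell$.

Choose a compact neighbourhood $U\subseteq U_{1/(20C)}$ of $Y$, and let $a$ and $b$ be as in (b). Since $\|\partial_a\theta-\partial_b\theta\|_\infty=\ell(b^{-1}a)$, and similarly for $a^k$ and $b^k$, \eqref{eq:taylor} gives
\[
k\,\ell(b^{-1}a)\le\ell(b^{-k}a^k)+\tfrac k{10}\big(\ell(a)+\ell(b)\big)\le\ell(b^{-k}a^k)+\tfrac k{10}\big(2\ell(a)+\ell(b^{-1}a)\big).
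\]
Rearranging yields (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nss}]
Since $Y$ can be arbitrarily small, it suffices to find a unit of $\IG$ in $Y$. Take $U$ and $\ell$ from Lemma~\ref{lem:gleason}, and consider the compact set
\[
D=\bigcap_{k\ge1}\{b^k:b,b^2,\dots,b^k\in U\}.
\]
For each $n\ge1$, choose a finite family $\mathcal C_n$ of compact subsets of $B$ whose interiors cover $U$, such that $\ell\le1/(16n)$ on $C^{-1}C$ for each $C\in\mathcal C_n$. By the Baire category theorem, some point $x$ in the interior of $Y$ avoids the boundaries of all of the compact sets $p(C\cap D)$, for $C\in\bigcup_n\mathcal C_n$.

A locally compact group with no small subgroups is a Lie group, by the theorem of Gleason and Yamabe (see \cite{Tao}). So $\GG(x)$ is a Lie group. The set $D$ contains the exponential of a small ball in its Lie algebra, so $D\cap\GG(x)$ is a neighbourhood of $x$ in $\GG(x)$. Choose a compact neighbourhood $Q\subseteq U$ of $Y$ with $Q\cap\GG(x)\subseteq D$, and then $\delta=1/n$ with $\{\ell\le\delta\}\subseteq Q$. Let $\mathcal C$ consist of the members of $\mathcal C_n$ that meet $D\cap\GG(x)$. Their interiors cover $Q\cap\GG(x)$. By compactness of $Q$ and the choice of $x$, there is an open neighbourhood $V\subseteq Y$ of $x$ in $X$ such that
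\[
Q\cap p^{-1}(V)\subseteq\bigcup\mathcal C\quad\text{and}\quad V\subseteq p(C\cap D)\text{ for all }C\in\mathcal C.
\]
We claim that every $g\in p^{-1}(V)$ with $\ell(g)<\delta$ is persistent. This will show that $x\in\IG$.

Suppose that such a $g$ is not persistent. Then there is a net $y_i\to y=p(g)$ in $V$ such that some neighbourhood of $g$ misses every $\GG(y_i)$. We may assume that the net is indexed so that its tails generate an ultrafilter. Let $S\subseteq\GG(y)$ be the group of limits of convergent nets $g_i\in\GG(y_i)$. Then $g\notin\overline S$, so $m=\inf_{h\in S}\ell(hg)$ satisfies $0<m<\delta$.

Choose $a\in Sg$ with $\ell(a)<\min\{2m,\delta\}$, and put $k=\lfloor\delta/\ell(a)\rfloor$. Then $a,\dots,a^k\in Q$ and $k\ell(a)\ge\delta/2$. Pick $C\in\mathcal C$ containing $a^k$. Since $y_i\in p(C\cap D)$, there exists $b_i\in\GG(y_i)$ with $b_i,\dots,b_i^k\in U$ and $b_i^k\in C$. As $U$ is compact, $b_i$ converges to some $b\in S$, and we have $b,\dots,b^k\in U$ and $b^k\in C$. Lemma~\ref{lem:gleason}(b) now gives
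\[
\ell(b^{-1}a)\le\frac{\delta}{8k}+\frac{\ell(a)}4\le\frac{\ell(a)}2<m.
\]
This is impossible, because $b^{-1}a\in Sg$.
\end{proof}

\section{Averaging over the unit space}\label{sec:avg}

In this section we construct maps of the form $f\mapsto\sum_jw_jfw_j$, with $w_j\in C_c(X)$, that concentrate $f$ on the isotropy. They take the place of the compressions used in the \'etale case. The functions $w_j$ are not uniformly bounded, since the isotropy may be null for the Haar system.

\begin{prop}\label{prop:avg}
Let $K\subseteq\GG$ be a compact symmetric set containing $Y=r(K)$, and let $c\in C_c(\GG)$ be nonnegative and equal to $1$ on $K$. There are a constant $C$ and a net of finite sums
\[
k_i(\eta)=\sum_jw_{ij}(r(\eta))\,w_{ij}(s(\eta)),\qquad0\le w_{ij}\in C_c(X),
\]
with the following properties.
\begin{enumerate}
\item $\int_Kk_i\dd\lambda^y\le C$ for all $i$ and all $y\in X$.
\item Let $\Omega\supseteq\supp c$ be open. Suppose that, along a subnet, $y_i\to x$ is an $\Omega$-admissible net in $Y$, and that $u_i\in C(\GG^{y_i})$ vanish off $K$ and converge continuously to $u\in C(\GG^x)$, which also vanishes off $K$. Then $\int k_iu_i\dd\lambda^{y_i}\to\beta(u)$, where $\beta$ is the left Haar measure on $\Omega\cap\GG(x)$ with $\beta(c)=1$.
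\end{enumerate}
If $\GG$ is second-countable, then the net can be taken to be a sequence.
\end{prop}

\begin{proof}
Choose $O_1,\dots,O_N$ as in \eqref{eq:cover}. Let $\phi\in C_c(X)$ be nonnegative, let $t>0$, and put $w=\phi/(\Lambda\phi+t)^{1/2}$. For $\eta\in O_l\cap\GG^y$, \eqref{eq:Lambda} gives $\Lambda\phi(s(\eta))\ge\frac12\int_{O_l}\phi\circ s\dd\lambda^y$. Hence
\[
\int_K\frac{\phi(s(\eta))}{\Lambda\phi(s(\eta))+t}\dd\lambda^y(\eta)\le2N.
\]
Also $\int_K\phi\circ s\dd\lambda^y\le\Lambda\phi(y)$. So, with $C=\sqrt{2N}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\int_Kw(y)\,w(s(\eta))\dd\lambda^y(\eta)\le C\phi(y).
\end{equation}

The indices are the pairs $i=(\mathcal U,\epsilon)$, where $\mathcal U$ is a cover of $Y$ by open subsets of $X$ and $0<\epsilon<1$, directed by refining $\mathcal U$ and decreasing $\epsilon$. In the second-countable case we use a sequence of pairs for which $\epsilon$ and the mesh of $\mathcal U$ tend to $0$. Given $i$, choose nonnegative $\phi_1,\dots,\phi_J\in C_c(X)$, each supported in a member of $\mathcal U$, whose sum is at most $1$ and equals $1$ on $Y$. Call $j$ \emph{heavy} at $y\in Y$ if $\phi_j(y)\ge\epsilon/J$. By compactness, there exists $t>0$ such that $t\le\epsilon\Lambda\phi_j(y)$ whenever $j$ is heavy at $y$. Put $w_{ij}=\phi_j/(\Lambda\phi_j+t)^{1/2}$. Then (a) follows by summing \eqref{eq:CS}.

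For (b), note that the $u_i$ are eventually uniformly bounded. By \eqref{eq:CS}, the indices that are not heavy at $y_i$ contribute at most $C\epsilon\|u_i\|_\infty$ to the integral. A heavy index contributes $\phi_j(y_i)$ times
\begin{equation}\label{eq:heavy}
\int u_i(\eta)\,\frac{\Lambda\phi_j(y_i)}{(\Lambda\phi_j(y_i)+t)^{1/2}\,(\Lambda\phi_j(s(\eta))+t)^{1/2}}\dd\nu_{y_i,\phi_j}(\eta).
\end{equation}
For each $i$, select a heavy index for which \eqref{eq:heavy} is furthest from $\beta(u)$. The supports of the selected functions $\phi_j$ shrink to $x$. By \eqref{eq:ratio} and the choice of $t$, the fraction tends to $1$ uniformly on $K\cap\supp\nu_{y_i,\phi_j}$. So \eqref{eq:heavy} tends to $\beta(u)$, by Lemma~\ref{lem:measures}(a) and \eqref{eq:vague}. The weights $\phi_j(y_i)$ of the heavy indices have sum in $[1-\epsilon,1]$, and (b) follows.
\end{proof}

\section{A uniqueness theorem for reduced twisted groupoid C*-algebras}\label{sec:main}

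In this section we prove our main theorem and then show that its hypothesis is sharp. We first construct the embedding that appears in the statement. Let $\HH$ be an open subgroupoid of $\IG$ with a Haar system $(\alpha^y)$. For $a\in\Sigma_c(\HH;\EE)$ and $\xi\in\Sigma_c(\GG;\EE)$, define
\[
(a\cdot\xi)(\gamma)=\int a(h)\,\xi(h^{-1}\gamma)\dd\alpha^{r(\gamma)}(h)
\]
if $r(\gamma)\in\HHo$, and $(a\cdot\xi)(\gamma)=0$ otherwise. Since $\HHo$ is open in $X$, we have $a\cdot\xi\in\Sigma_c(\GG;\EE)$.

\begin{prop}\label{prop:embed}
There is an injective homomorphism
\[
\iota_r\colon C_r^*(\HH;\EE)\to M\big(C_r^*(\GG;\EE)\big)
\]
such that $\iota_r(a)\xi=a\cdot\xi$. Its range commutes with $C_0(X)$.
\end{prop}

\begin{proof}
Fix $x\in X$, a left Haar measure $\beta$ on $\GG(x)$, and a compact set $K\subseteq\GG_x$. By normalising a function that is positive on $K$, we obtain a nonnegative $b\in C_c(\GG_x)$ with $\int b(\gamma\eta)\dd\beta(\eta)=1$ for all $\gamma\in K$. For $F\in C_c(\GG_x)$ supported in $K$, Fubini's theorem and right invariance of $\lambda_x$ give
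\begin{equation}\label{eq:Weil}
\int F\dd\lambda_x=\int b(\gamma)\int F(\gamma\eta^{-1})\dd\beta(\eta)\dd\lambda_x(\gamma).
\end{equation}
With $y=r(\gamma)$, the inner integral is taken over $\gamma\GG(x)=\GG(y)\gamma$, with respect to the translate of a right Haar measure of $\GG(y)$. If $y\notin\HHo$, then $a\cdot\xi$ vanishes on this set. Otherwise the set is a disjoint union of open cosets $\HH(y)\gamma'$. On each of them, right translation identifies $\xi\mapsto a\cdot\xi$ with the image of $a|_{\HH(y)}$ under the regular representation. So \eqref{eq:Weil} shows that in $L^2(\GG_x)$,
\[
\|a\cdot\xi\|\le\|a\|_r\|\xi\|\quad\text{and}\quad\langle a\cdot\xi,\zeta\rangle=\langle\xi,a^*\cdot\zeta\rangle.
\]
By Fubini's theorem, $(a*a')\cdot\xi=a\cdot(a'\cdot\xi)$ and $(a\cdot\xi)*\zeta=a\cdot(\xi*\zeta)$. We therefore have a $*$-homomorphism from $C_r^*(\HH;\EE)$ to the operators on $\bigoplus_xL^2(\GG_x)$ whose range consists of multipliers of $C_r^*(\GG;\EE)$. This defines $\iota_r$. Clearly $a\cdot(h\xi)=h(a\cdot\xi)$ for $h\in C_0(X)$.

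Fix $y\in\HHo$. Lemma~\ref{lem:measures}(a), for the constant net, provides nonnegative $h_i\in C_c(X)$ such that $(h_i^2\circ s)\lambda^y$ converges vaguely to a left Haar measure on $\GG(y)$. Thus $\|h_i\xi\|_{L^2(\GG_y)}\to\|\xi|_{\GG(y)}\|_2$ for all $\xi\in\Sigma_c(\GG;\EE)$. Applying $\iota_r(a)$ to $h_i\xi$ and taking limits, we find that
\[
\|(a\cdot\xi)|_{\GG(y)}\|_2\le\|\iota_r(a)\|\,\|\xi|_{\GG(y)}\|_2.
\]
Every element of $\Sigma_c(\HH(y);\EE)$, extended by zero, is of the form $\xi|_{\GG(y)}$. So $\|a|_{\HH(y)}\|_r\le\|\iota_r(a)\|$ for all $y$, and $\iota_r$ is isometric.
\end{proof}

\begin{thm}[Uniqueness theorem]\label{thm:main}
Let $\EE$ be a twist over a locally compact Hausdorff groupoid $\GG$ with a Haar system. Let $\HH$ be a dense open subgroupoid of $\IG$ with a Haar system; if $\GG$ is second-countable or \'etale, one can take $\HH=\IG$. The following are equivalent.
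\begin{enumerate}
\item The unit space of $\IG$ is dense in $X$.
\item A homomorphism $\Psi$ from $C_r^*(\GG;\EE)$ to a C*-algebra is injective if and only if $\overline\Psi\circ\iota_r$ is injective on $C_r^*(\HH;\EE)$.
\end{enumerate}
Both statements hold if $\GG$ has no small subgroups at a dense set of units. In particular, they hold if $\GG$ is \'etale, a Lie groupoid, or the transformation groupoid of a continuous action of a Lie group on a locally compact Hausdorff space.
\end{thm}

\begin{proof}
Assume (a). Let $\rho$ be a representation of $C_r^*(\GG;\EE)$ such that $\overline\rho\circ\iota_r$ is injective, and let $F\in\Sigma_c(\GG;\EE)$ satisfy $\rho(F)\ge0$. By Lemma~\ref{lem:nowhere}, the open set
\[
V=\HHo\setminus p\big((\supp F\cap\Iso(\GG))\setminus\HH\big)
\]
is dense. By Lemma~\ref{lem:positive}(a), it is enough to show that $F(x)\ge0$ for each $x\in V$.

Choose a nonnegative $h\in C_c(V)$ with $h(x)=1$, and put $f=hFh$. Then $\rho(f)\ge0$, and $f$ is supported in the open set $\Omega=\Omega_\HH$ of \eqref{eq:Omega}. Choose a compact symmetric $K\subseteq\Omega$ that contains $x$, $\supp f$, and $r(K)$. Choose a nonnegative $c\in C_c(\Omega)$ equal to $1$ on $K$, and let $(k_i)$ be as in Proposition~\ref{prop:avg}. Since $\HH$ is closed in $\Omega$, the function $y\mapsto\alpha^y(c)$ is continuous, and it is positive on $r(K)$. So
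\[
a(g)=f(g)/\alpha^{p(g)}(c)\quad\text{for }g\in\HH\cap K,\qquad a=0\text{ elsewhere},
\]
defines an element of $\Sigma_c(\HH;\EE)$.

Fix $\xi\in\Sigma_c(\GG;\EE)$. The sections $(k_if)*\xi$ and $a\cdot\xi$ vanish off the compact set $K\supp\xi$. Suppose that $\gamma_i\to\gamma$ in this set along a subnet. The net $r(\gamma_i)$ is $\Omega$-admissible. Trivialise the line bundle near $\gamma$, and apply Proposition~\ref{prop:avg}(b) to $u_i(\eta)=f(\eta)\xi(\eta^{-1}\gamma_i)$. This gives $((k_if)*\xi)(\gamma_i)\to(a\cdot\xi)(\gamma)$. Hence $(k_if)*\xi\to a\cdot\xi$ uniformly, and so in norm. Since
\[
\rho(k_if)=\sum_j\overline\rho(w_{ij})\,\rho(f)\,\overline\rho(w_{ij})\ge0,
\]
we deduce that $\overline\rho(\iota_r(a))\ge0$. Injective homomorphisms reflect positivity, so $a\ge0$ in $C_r^*(\HH;\EE)$. By Lemma~\ref{lem:positive}(b), $F(x)=\alpha^x(c)\,a(x)\ge0$. This proves (b).

Now suppose that the unit space $U$ of $\IG$ is not dense, and put $\rho=\bigoplus_{x\in U}\pi_x$. Since $U$ is invariant, $\rho$ annihilates the sections supported in $s^{-1}(X\setminus\overline U)$, and $\overline{\pi_x}\circ\iota_r=0$ for $x\notin U$. So $\overline\rho\circ\iota_r$ is injective, but $\rho$ is not.

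The final assertions follow from Theorem~\ref{thm:nss} and Example~\ref{ex:nss}.
\end{proof}

\begin{remark}
If $\GG$ is \'etale, then $\iota_r$ is extension by zero, and we recover \cite[Theorem~6.3]{Arm} without second-countability. Moreover, suppose that $\mathcal K$ is an open subgroupoid of the \'etale groupoid $\GG$ that contains $\GG(x)$ for a dense set of units $x$. Then $\mathcal K\cap\IG$ is dense in $\IG$, so $C_r^*(\mathcal K;\EE)$ detects ideals. For untwisted results of this kind, see \cite{CN,EGL,Sta}.
\end{remark}

One might hope that the uniqueness theorem holds for all groupoids, perhaps with a better choice of subalgebra. Any algebra that acts by convolution along the isotropy commutes with the functions on the unit space, so the next theorem rules this out. By a \emph{$\GG$-space} we mean a second-countable locally compact Hausdorff space $Z$ with a continuous left action of $\GG$. The anchor map $\sigma\colon Z\to X$ need not be open or surjective. The groupoid $\GG\ltimes Z=\{(\gamma,z):s(\gamma)=\sigma(z)\}$ inherits a Haar system from $\GG$.

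\begin{thm}\label{thm:sharp}
Suppose that $\GG$ is second-countable. The following are equivalent.
\begin{enumerate}
\item For each nonempty closed $F\subseteq X$, some open subset of $\GG$ meets $F$ and contains no nontrivial subgroup of $\GG(y)$ for any $y\in F$.
\item For every $\GG$-space $Z$ and every twist $\EE$ over $\GG\ltimes Z$, the image of $C_r^*(\mathcal I^{\GG\ltimes Z};\EE)$ detects ideals in $C_r^*(\GG\ltimes Z;\EE)$.
\item For every proper $\GG$-space $Z$ in which the points with trivial stabiliser are dense, the commutant of $C_0(Z)$ in $M(C_r^*(\GG\ltimes Z))$ detects ideals.
\end{enumerate}
If $\GG$ is a group, then these hold if and only if $\GG$ is a Lie group.
\end{thm}

\begin{proof}
Assume (a), and let $O$ be a nonempty open subset of a $\GG$-space $Z$. Apply (a) to $F=\overline{\sigma(O)}$ to obtain an open set $W$. There exists $z\in O$ with $\sigma(z)\in W$, and $(W\times O)\cap(\GG\ltimes Z)$ is a neighbourhood of the unit $z$ containing no nontrivial subgroup. So (b) follows from Theorem~\ref{thm:main}. By Proposition~\ref{prop:embed}, (b) implies (c).

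Suppose that (a) fails for $F$. Fix a compatible metric on $\GG$, and put $T=F\times[0,1]$. By running through a countable base of $T$, we can choose a dense sequence $t_n=(y_n,\tau_n)$ with the $\tau_n$ distinct, and nontrivial compact subgroups $K_n\subseteq\GG(y_n)$ of diameter less than $1/n$. On $P=s^{-1}(F)\times[0,1]$, identify $(\gamma,\tau_n)$ with $(\gamma k,\tau_n)$ for all $n$, $\gamma\in\GG_{y_n}$, and $k\in K_n$. Because the diameters tend to $0$, this equivalence relation is closed, and saturations of compact sets are compact. So the quotient $Z$ is a second-countable locally compact Hausdorff space, and the quotient map is proper. Left translation on $P$ therefore descends to a continuous proper action on $Z$. The points $[\gamma,\tau]$ with $\tau\notin\{\tau_n\}$ are dense and have trivial stabiliser.

Let $A=C_r^*(\GG\ltimes Z)$. For $t=(y,\tau)\in T$, let $\pi_t$ be the regular representation at $[y,\tau]$. It acts on $L^2(\GG_y)$ by
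\[
(\pi_t(f)\xi)(\gamma)=\int f(\gamma\eta^{-1},[\eta,\tau])\,\xi(\eta)\dd\lambda_y(\eta).
\]
These representations form a faithful family, since the points $[y,\tau]$ meet every orbit. The same formula defines a nondegenerate action of $A$ on the Hilbert $C_0(T)$-module obtained by completing $C_c(P)$. Hence
\begin{equation}\label{eq:field}
t\mapsto\big\langle\overline{\pi_t}(m)\xi(\cdot,\tau),\zeta(\cdot,\tau)\big\rangle\ \text{ is continuous for all }m\in M(A)\text{ and }\xi,\zeta\in C_c(P).
\end{equation}

Right translation by $K_n$ is unitary and commutes with $\pi_{t_n}$. Let $\rho_n$ be the restriction of $\pi_{t_n}$ to the orthogonal complement of the $K_n$-invariant vectors, and let $\rho=\bigoplus_n\rho_n$. For nonzero $u\in C_c(Z)$, the nonzero function $f(\gamma,z)=u(\gamma z)\overline{u(z)}$ has compact support by properness. The range of $\pi_{t_n}(f)$ is spanned by the $K_n$-invariant function $\gamma\mapsto u([\gamma,\tau_n])$. So $\rho(f)=0$, and $\rho$ is not faithful.

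Suppose that $m\in M(A)$ commutes with $C_0(Z)$ and that $\overline\rho(m)=0$. If $\tau\notin\{\tau_n\}$, then $C_0(Z)$ acts on $L^2(\GG_y)$ by continuous functions that separate points and have no common zero. These generate $L^\infty(\GG_y)$, so $\overline{\pi_t}(m)$ commutes with multiplication by $C_c(P)$. By \eqref{eq:field}, the same is true for every $t\in T$. Thus $\overline{\pi_{t_n}}(m)$ is multiplication by some $v_n\in L^\infty(\GG_{y_n})$.

Fix a nontrivial $k\in K_n$. For each $\xi\in C_c(\GG_{y_n})$, the function $\xi-\xi(\cdot\,k)$ is in the space of $\rho_n$, and so is annihilated by $v_n$. These continuous functions have no common zero, so $v_n=0$. Since the $t_n$ are dense, \eqref{eq:field} gives $m=0$. So (c) fails.

For a group, (a) says that there are no small subgroups, and the last assertion follows from the theorem of Gleason and Yamabe.
\end{proof}

\section{Faithful representations of arbitrary second-countable groupoids}\label{sec:general}

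In this section we assume that $\GG$ is second-countable. We show that the isotropy always determines whether a representation is faithful, provided that we allow operators that do not come from multipliers.

Call $x\in X$ \emph{generic} if every element of $\GG(x)$ is persistent. Every net converging to such a unit is $\GG$-admissible. The generic units are comeagre: they include each unit that avoids the boundaries of the sets $p(\overline O)$, where $O$ runs through a countable base of relatively compact open subsets of $\Iso(\GG)$.

Fix a continuous $c_0\colon\GG\to[0,\infty)$ that equals $1$ on $X$, such that $r^{-1}(Y)\cap\supp c_0$ is compact for each compact $Y\subseteq X$. Let $\beta^y$ be the left Haar measure on $\GG(y)$ with $\beta^y(c_0)=1$. By \eqref{eq:cover}, $\sup_y\beta^y(K)<\infty$ for compact $K$. By Lemma~\ref{lem:measures}(a), $y\mapsto\beta^y$ is vaguely continuous at generic units. It is also Borel. Indeed, let $u,u_0\in C_c(\GG)$, with $u_0=c_0$ on $r^{-1}(Y_0)$ for a given compact set $Y_0$. For sufficiently large $K$, Proposition~\ref{prop:avg}(b) gives $\beta^y(u)=\lim_n\lambda^y(k_nu)/\lambda^y(k_nu_0)$ for $y\in Y_0$.

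Let $\BB$ be the convolution algebra of bounded Borel sections with compact support, and let $\BB_0$ consist of those that are continuous on each $\GG^y$. For $f,\xi\in\BB$, define $f\star\xi\in\BB$ by
\[
(f\star\xi)(\gamma)=\int f(g)\,\xi(g^{-1}\gamma)\dd\beta^{r(\gamma)}(g).
\]
This product is associative, and $f\star\xi\in\BB_0$ if $\xi\in\BB_0$.

Let $\rho$ be a representation of $C_r^*(\GG;\EE)$. By Renault's disintegration theorem (see \cite{Ren87,MW}), $\rho$ is a direct sum of integrated forms of unitary representations of the twist. The integral formula extends $\rho$ to a $*$-homomorphism on $\BB$ with $\|\rho(F)\|\le\|F\|_I$. We have $\rho(hF)=\rho(h)\rho(F)$ for bounded Borel functions $h$ on $X$. Moreover, $\rho(F_n)\to\rho(F)$ weakly whenever $F_n\to F$ pointwise and boundedly, with supports in a fixed compact set. The next result defines the restriction of $\rho$ to the isotropy; compare \cite{Sau,Ren91}.

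\begin{prop}\label{prop:restriction}
For each $f\in\BB_0$, there is a unique bounded operator $\riso(f)$ such that $\riso(f)\rho(\xi)=\rho(f\star\xi)$ for all $\xi\in\BB$. It depends only on $f|_{\Iso(\GG)}$ and commutes with $\rho(C_0(X))$. Moreover,
\begin{enumerate}
\item for each compact $K$ there exists $C_K$ such that $\|\riso(f)\|\le C_K\|f\|_\infty$ if $\supp f\subseteq K$;
\item $\riso(f^*)=\riso(f)^*$ and $\riso(f)\riso(f')=\riso(f\star f')$ for $f,f'\in\Sigma_c(\GG;\EE)$; and
\item if $\rho(f)\ge0$, then $\riso(f)\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $K\supseteq\supp f$, $c$, $C$, and a sequence $(k_n)$ as in Proposition~\ref{prop:avg}. Since $K$ and $k_n$ are symmetric, $\|k_nf\|_I\le C\|f\|_\infty$. The function $b(y)=\beta^y(c)$ is bounded and Borel, and is positive on $r(K)$. For $\xi\in\Sigma_c(\GG;\EE)$, Proposition~\ref{prop:avg}(b), applied to constant nets, shows that $(k_nf)*\xi\to b^{-1}(f\star\xi)$ pointwise and boundedly. By nondegeneracy, the bounded sequence
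\[
\rho(k_nf)=\sum_j\rho(w_{nj})\rho(f)\rho(w_{nj})
\]
converges weakly to an operator $T_f$ with $T_f\rho(\xi)=\rho(b^{-1}(f\star\xi))$. Since $f\star(h\xi)=h(f\star\xi)$, the operator $T_f$ commutes with $\rho(C_0(X))$, and hence with $\rho(b)\ge0$.

Put $\riso(f)=\rho(b)T_f$. The defining identity holds for continuous $\xi$, and it passes to bounded pointwise limits, so it holds on $\BB$. It implies uniqueness and multiplicativity. The remaining assertions follow from the displayed formula on taking weak limits.
\end{proof}

\begin{thm}\label{thm:general}
Let $\EE$ be a twist over a second-countable locally compact Hausdorff groupoid $\GG$ with a Haar system, and let $\rho$ be a representation of $C_r^*(\GG;\EE)$. The following are equivalent.
\begin{enumerate}
\item The representation $\rho$ is faithful.
\item Every generic unit $x$ satisfies
\begin{equation}\label{eq:dominates}
\|f|_{\GG(x)}\|_r\le\|\riso(f)\|\quad\text{for all }f\in\Sigma_c(\GG;\EE).
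\end{equation}
\item The generic units satisfying \eqref{eq:dominates} are dense in $X$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $x$ be generic. Say that $F\in\BB_0$ \emph{extends} $a\in\Sigma_c(\GG(x);\EE)$ if $F|_{\GG(x)}=a$ and $F$ is continuous at each point of $\GG(x)$. Every $a$ has an extension in $\Sigma_c(\GG;\EE)$. If $f,f'\in\Sigma_c(\GG;\EE)$ extend $a,a'$, then $f\star f'$ extends $a*a'$, by \eqref{eq:vague} and continuity of $y\mapsto\beta^y$ at $x$. If $F$ extends $0$, then by compactness,
\begin{equation}\label{eq:null}
\sup\{|F(\gamma)|:r(\gamma),s(\gamma)\in V\}\to0\quad\text{as }V\text{ shrinks to }x.
\end{equation}

It is clear that (b) implies (c). To see that (c) implies (a), suppose that $x$ satisfies \eqref{eq:dominates}. On the commutant of $\rho(C_0(X))$, define $\|T\|_x=\inf_V\|\rho(1_V)T\|$, where $V$ ranges over the open neighbourhoods of $x$. This is a C*-seminorm, because the projections $\rho(1_V)$ are central. Let $\kappa$ be the map to the associated C*-algebra. By \eqref{eq:null} and Proposition~\ref{prop:restriction}(a), $\kappa(\riso(F))=0$ whenever $F$ extends $0$. So Proposition~\ref{prop:restriction}(b) shows that
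\[
\vartheta(f|_{\GG(x)})=\kappa(\riso(f))
\]
defines a $*$-homomorphism on $\Sigma_c(\GG(x);\EE)$. Applying \eqref{eq:dominates} to $hf$, for bump functions $h$ at $x$, gives $\|a\|_r\le\|\vartheta(a)\|$ for all $a$. Hence the regular representation of $\Sigma_c(\GG(x);\EE)$ factors through the C*-algebra generated by the range of $\vartheta$. If $F\in\Sigma_c(\GG;\EE)$ and $\rho(F)\ge0$, then $\vartheta(F|_{\GG(x)})\ge0$ by Proposition~\ref{prop:restriction}(c), and so $F(x)\ge0$ by Lemma~\ref{lem:positive}(b). Now Lemma~\ref{lem:positive}(a) shows that (c) implies (a).

Finally, assume (a), and let $x$ be generic. Define $\Lambda$ using a nonnegative $c\in C_c(\GG)$ that agrees with $c_0$ on $\GG^x$. Choose $\phi_n\in C_c(X)$ with $0\le\phi_n\le1=\phi_n(x)$ whose supports shrink to $x$. After replacing each $\phi_n$ by a sufficiently high root, we have $\Lambda(\phi_n^2)(x)/\Lambda\phi_n(x)\to1$. Put
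\[
w_n=\frac{\phi_n}{(\Lambda\phi_n+\Lambda\phi_n(x)/n)^{1/2}}\quad\text{and}\quad N(F)=\limsup_n\|\rho(w_nFw_n)\|\quad\text{for }F\in\BB_0.
\]
If $K$ is compact and $\phi_n(y_n)>0$, then for large $n$,
\[
\int_Kw_n(y_n)\,w_n(s(\eta))\dd\lambda^{y_n}(\eta)\le\int_K\Big(\frac{\Lambda\phi_n(y_n)}{\Lambda\phi_n(s(\eta))}\Big)^{1/2}\dd\nu_{y_n,\phi_n}(\eta).
\]
By Lemma~\ref{lem:measures} and \eqref{eq:ratio}, the upper limit of the right-hand side is at most $\beta^x(K)$, whatever the choice of $y_n$. Estimating by the $I$-norm, we see that $N$ is a finite seminorm, and by \eqref{eq:null} it vanishes on extensions of $0$. So we may regard $N$ as a seminorm on $\Sigma_c(\GG(x);\EE)$.

We claim that $N$ dominates the reduced norm. By Lemma~\ref{lem:measures} and \eqref{eq:ratio}, the measures
\[
\mu_n=(w_n^2\circ s)\lambda^x=\frac{\Lambda(\phi_n^2)(x)}{\Lambda\phi_n\circ s+\Lambda\phi_n(x)/n}\;\nu_{x,\phi_n^2}
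\]
converge vaguely to $\beta^x$. Let $F,\xi,\zeta\in\Sigma_c(\GG;\EE)$. Then $\|w_n\xi\|_{L^2(\GG_x)}\to\|\xi|_{\GG(x)}\|_2$, and likewise for $\zeta$. Moreover,
\[
\big\langle\pi_x(w_nFw_n)w_n\xi,\,w_n\zeta\big\rangle=\iint\zeta^*(\eta)\,F(\eta^{-1}\gamma)\,\xi(\gamma^{-1})\dd\mu_n(\eta)\dd\mu_n(\gamma)
\]
converges to $\langle F|_{\GG(x)}*\xi|_{\GG(x)},\zeta|_{\GG(x)}\rangle$. Since $\rho$ is faithful, we obtain
\[
\|F|_{\GG(x)}\|_r\le\liminf_n\|\pi_x(w_nFw_n)\|\le N(F),
\]
as claimed.

Now fix $f\in\Sigma_c(\GG;\EE)$, and put $a=f|_{\GG(x)}$ and $m=\|\riso(f)\|=\|\riso(f^*)\|$. For $F\in\Sigma_c(\GG;\EE)$ we have $\rho(w_n(f\star F)w_n)=\riso(f)\rho(w_nFw_n)$, and similarly for $f^*$. Hence $N(a*b)\le mN(b)$ and $N(a^**b)\le mN(b)$ for all $b\in\Sigma_c(\GG(x);\EE)$. Therefore, for all $k\ge1$,
\[
\|a\|_r^{2k+2}=\|(a^**a)^{k+1}\|_r\le N\big((a^**a)^{k+1}\big)\le m^{2k}N(a^**a).
\]
Taking roots and letting $k\to\infty$ gives $\|a\|_r\le m$, which proves (b).
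\end{proof}

\end{document}
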